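\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Spectrality of infinite convolutions]{Spectrality of infinite convolutions with unbounded steps and real contraction ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the infinite convolution of the uniform measures on the progressions $\{0,1,\dots,q_k-1\}a_k$, where the $a_k$ are real. Under an ordering hypothesis, which is no restriction when the $q_k$ are equal, we give a necessary and sufficient condition for $\mu$ to be spectral. No boundedness or integrality is assumed. We then study the convolutions $\mu_\sigma$ generated by words $\sigma$ in finitely many pairs $(b_j,\{0,1,\dots,p_j-1\}t_j)$ with real $b_j$ and $t_j$. For every probability vector $\rho$ outside finitely many hyperplanes, $\mu_\sigma$ is almost surely spectral if and only if the pairs satisfy a rationality and divisibility condition and $\sum_j\rho_jv_\ell(b_j)\ge0$ for every prime $\ell$. Thus spectrality undergoes phase transitions in $\rho$, and it can hold almost surely when no $b_j$ is an integer.
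\end{abstract}
\maketitle

\section{\bf Introduction}

A compactly supported Borel probability measure $\mu$ on $\R$ is a \emph{spectral measure} if $L^2(\mu)$ has an orthonormal basis $\{e^{2\pi i\lambda x}:\lambda\in\Lambda\}$. The set $\Lambda$ is then a \emph{spectrum}. The subject began with Fuglede's conjecture \cite{F}, and Jorgensen and Pedersen \cite{JP} found the first singular continuous example.

Write $\delta_E$ for the uniform probability measure on a finite set $E$. This paper concerns the measures
\begin{equation}\label{mu}
\mu=\delta_{\{0,\dots,q_1-1\}a_1}*\delta_{\{0,\dots,q_2-1\}a_2}*\cdots,\qquad \sum_kq_ka_k<\infty,
\end{equation}
with integers $q_k\ge2$ and real $a_k>0$. Changing the signs of some $a_k$ only translates $\mu$, so we take all parameters positive.

An \emph{alphabet} is a finite list of triples $(b_j,p_j,t_j)$, $1\le j\le m$, with real $b_j>1$, $t_j>0$ and integers $p_j\ge2$. For a word $\sigma\in\Sigma=\{1,\dots,m\}^{\N}$, let $\mu_\sigma$ be the measure \eqref{mu} with
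\[
q_k=p_{\sigma_k},\qquad a_k=t_{\sigma_k}/\beta_k,\qquad \beta_k=b_{\sigma_1}\cdots b_{\sigma_k},\qquad\beta_0=1 .
\]
Our starting point is a theorem of Wu and Xiao.

\begin{thm}[\cite{WX}]\label{WX}
Suppose that all $b_j,t_j$ are integers and that $p_i,t_1,\dots,t_m$ are pairwise coprime for each $i$. Then $\mu_\sigma$ is spectral exactly when $p_{\sigma_n}\mid b_{\sigma_n}$ for all $n\ge2$ and $\sigma$ is not of the form $i_1\cdots i_lj^\infty$ with $l\ge1$, $i_l\ne j$, $b_j=p_j$ and $t_j\neq1$.
\end{thm}

Several other characterizations are known for $a_k=t_k/(b_1\cdots b_k)$ with integer sequences $b_k,t_k$. The case $t_k=1$ was settled by Deng and Li \cite{DL1} for bounded $q_k$, and by An, Li and Zhang \cite{ALZ} in general. Digit sets of prime cardinality are treated without coprimality in \cite{DL2,WX2,CDL}, always with bounded $t_k$. For a single real ratio, Dai \cite{D} and Dai, He and Lau \cite{DHL} proved that spectrality forces $b_1\in p_1\Z$. Without boundedness, the main tool has been equi-positivity \cite{AFL,LMW}. It is sufficient for spectrality but not necessary, and a weaker sufficient condition is given in \cite{DLYY}.

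We remove both boundedness and integrality. Write $\num x$ and $\den x$ for the numerator and denominator of a rational $x$ in lowest terms, and $v_\ell$ for the $\ell$-adic valuation. For $j\ne k$ with $a_j/a_k\in\Q$, draw an \emph{arrow}
\[
j\to k\quad\text{if}\quad q_j\nmid\den(a_j/a_k).
\]
Our ordering hypothesis is
\begin{equation}\tag{H}
k\to k+1\quad\text{whenever }a_k/a_{k+1}\in\Q .
\end{equation}
For integer sequences it follows from $q_k\nmid t_{k+1}$, the hypothesis under which \cite{WX} gives a necessary condition for bounded digits.

When all $a_k/a_1$ are rational, let $B_n$ be the least positive number with $B_na_1,\dots,B_na_n\in\Z$. Put $B_0=B_1/q_1$ and define the integers
\[
N_n=B_n/B_{n-1},\qquad T_n=B_na_n .
\]
Thus $a_n=T_n/(B_0N_1\cdots N_n)$. The arithmetic part of the criterion is
\begin{equation}\tag{A}
a_n/a_1\in\Q\quad\text{and}\quad q_n\mid N_n\qquad\text{for all }n .
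\end{equation}
For the analytic part, assume (A) and put
\begin{gather*}
f_n(x)=\Big|\frac1{q_n}\sum_{j=0}^{q_n-1}e^{2\pi ija_nx}\Big|^2,\qquad r_n=\sum_{k>n}q_ka_k,\\
\phi_n(x)=\max\{0,\,1-4\pi r_n\dist(x,B_n\Z)\}.
\end{gather*}
The nonlinear transfer operator
\[
\cR_ng(x)=\max_{c\in B_{n-1}\Z}\ \sum_{j=0}^{q_n-1}(f_ng)\Big(x+c+\frac{jB_n}{q_n}\Big)
\]
maps $B_n$-periodic functions to $B_{n-1}$-periodic ones. The maximum is over at most $N_n/q_n$ values. We will show that the limits
\begin{equation}\label{V}
V_n(x)=\lim_{l\to\infty}\cR_{n+1}\cdots\cR_l\,\phi_l(x)\qquad(n\ge0)
\end{equation}
exist and lie in $[0,1]$.

\begin{thm}\label{main}
Let $\mu$ be given by \eqref{mu} and assume {\rm(H)}. Then $\mu$ is spectral if and only if {\rm(A)} holds together with one of the following conditions, which are equivalent under {\rm(A)}:
\begin{enumerate}[\rm(a)]
\item $V_0(\xi)=1$ for one $\xi$ with $a_1\xi\notin\Q$;
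\item $V_n\equiv1$ for every $n$;
\item $\limsup_{n\to\infty}\inf_xV_n(x)>0$.
\end{enumerate}
If $\gcd(q_j,q_k)>1$ for all $j,k$, then {\rm(H)} is no restriction: the factors of a spectral $\mu$ can be rearranged, in exactly one way, so that {\rm(H)} holds.
\end{thm}

In particular, this characterizes the spectral Bernoulli convolutions $\delta_{\{0,a_1\}}*\delta_{\{0,a_2\}}*\cdots$ for arbitrary summable $a_k$. The remaining theorems make the criterion explicit for words. The first contains Theorem \ref{WX}.

\begin{thm}\label{words}
Suppose that the $b_j$ are rational, the $t_j$ are integers, and $\gcd(p_i,t_j\den b_j)=1$ for all $i,j$. Then {\rm(H)} holds for every word $\sigma$, and {\rm(A)} means that $p_{\sigma_n}\mid\num b_{\sigma_n}$ for all $n\ge2$. Assume {\rm(A)}.
\begin{enumerate}[\rm(i)]
\item If $T_n$ is bounded on an infinite set of indices $n$ at which $N_n>q_n$ or $\gcd(T_n,T_{n+1})=1$, then $\mu_\sigma$ is spectral.
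\item If there is a prime $\ell$ such that $N_n=q_n$ and $\ell\mid T_n$ for all large $n$, then $\mu_\sigma$ is not spectral.
\end{enumerate}
\end{thm}

We next drop (H) and all coprimality. Call an alphabet \emph{rational} if all $b_j$ and $t_j/t_1$ are rational. Call it \emph{acyclic} if it is rational and no word produces a directed cycle of arrows. For a rational alphabet, let $d_n=d_n(\sigma)$ be the least common denominator of the numbers $\beta_n/\beta_k$, $0\le k\le n$. A word is \emph{rich} if, for some $C$, every finite word occurs in it infinitely often immediately after a position $n$ with $d_n\le C$. For a probability vector $\rho=(\rho_1,\dots,\rho_m)$ and a prime $\ell$, put
\[
\chi_\ell(\rho)=\sum_{j=1}^m\rho_j\,v_\ell(b_j).
\]

\begin{thm}\label{det}
Let the alphabet be rational.
\begin{enumerate}[\rm(i)]
\item If $\sigma$ is rich, then $\mu_\sigma$ is spectral if and only if the alphabet is acyclic.
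\item Suppose that $\#\{k\le n:\sigma_k=j\}=\rho_jn+O(n^\gamma)$ for all $j$, where $0<\gamma<1$. If $\chi_\ell(\rho)<0$ for some prime $\ell$, then $\mu_\sigma$ is not spectral.
\end{enumerate}
\end{thm}

Finally, choose the letters independently with probabilities $\rho_j>0$. When the $b_j$ are rational, let $S$ be the set of primes dividing their denominators, and for $M\in\N$ let
\[
\tau_M=\inf\{n\ge1:M\beta_n\notin\Z\}.
\]

\begin{thm}\label{random}
Consider any alphabet. If it is not acyclic, or if $\chi_\ell(\rho)<0$ for some $\ell\in S$, then $\mu_\sigma$ is almost surely not spectral. If it is acyclic and $\EE\tau_M=\infty$ for some $M$, then $\mu_\sigma$ is almost surely spectral.

Such an $M$ exists whenever $\chi_\ell(\rho)\ge0$ for all $\ell\in S$, with equality for at most one $\ell\in S$.
\end{thm}

This decides almost sure spectrality for every real alphabet and every positive $\rho$ outside finitely many hyperplanes. For $m=1$ it reduces to the theorem of \cite{D,DHL}. For the digits $\{0,1\}$ and $(b_1,b_2)=(18/5,50/3)$, neither self-similar measure is spectral, yet $\mu_\sigma$ is almost surely spectral exactly when $1/3\le\rho_1\le2/3$.

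\begin{rem}
Two questions are not settled here. We have not removed (H) from Theorem \ref{main} when some of the $q_k$ are coprime. We also expect that, for acyclic alphabets, the condition $\EE\tau_M=\infty$ for some $M$ is always necessary in Theorem \ref{random}. This is open only when all $\chi_\ell(\rho)$, $\ell\in S$, are nonnegative and at least two of them vanish. An instance is given by the digits $\{0,1\}$, $(b_1,b_2)=(12/5,20/3)$ and $\rho=(1/2,1/2)$.
\end{rem}

Our proofs use several earlier ideas. The splitting of a spectrum into residue classes in Lemma \ref{select}(i) follows \cite{DL1,WX}. For finite sums of progressions, the absence of cycles is the tiling condition of Konyagin and {\L}aba \cite{KL}. Tree descriptions of spectra go back to \cite{DHS}, and $\cR_n$ is a dynamic programming version of the transfer operator of \cite{JP}. The proof of Theorem \ref{det}(ii) adapts the logarithmic decay method of \cite{D,DHL}.

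Section 2 contains preliminary lemmas. In Section 3 we determine the structure of spectra and prove Theorem \ref{main}. In Section 4 we prove Theorems \ref{words}--\ref{random} and give examples.

\section{\bf Preliminaries}

For $I\subset\N$, let $\mu_I$ be the convolution of the factors of \eqref{mu} with indices in $I$, and let $f_I=\prod_{k\in I}f_k=|\widehat\mu_I|^2$. We write $f_{>n}$, $f_{\le n}$, $f_{(n,l]}$ for the obvious intervals. The function $f_k$ has period $1/a_k$ and zero set
\[
Z_k=(q_ka_k)^{-1}(\Z\setminus q_k\Z),
\]
and it satisfies
\begin{equation}\label{qmf}
\sum_{j=0}^{q_k-1}f_k\Big(x+\frac j{q_ka_k}\Big)=1 .
\end{equation}
Since $\mu_{>n}$ is supported in $[0,r_n]$,
\begin{equation}\label{tail}
f_{>n}(x)\ge1-4\pi r_n|x| .
\end{equation}
Hence the zero set of $f_I$ is $\bigcup_{k\in I}Z_k$. A set is \emph{orthogonal} for $\mu_I$ when all its nonzero differences lie in this union.

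\begin{prop}[\cite{JP}]\label{JP}
Let $\nu$ be a compactly supported probability measure, let $\Lambda$ be orthogonal for $\nu$, and put $Q_\Lambda(\xi)=\sum_{\lambda\in\Lambda}|\widehat\nu(\xi+\lambda)|^2$. Then $Q_\Lambda$ is continuous and $Q_\Lambda\le1$. Moreover, $\Lambda$ is a spectrum if and only if $Q_\Lambda\equiv1$.
\end{prop}

\begin{lem}\label{arith}
Suppose that all $a_k/a_1$ are rational. Then $B_n^{-1}\Z=\sum_{k\le n}a_k\Z$ and $\gcd(N_n,T_n)=1$. For $n\ge2$ we have $N_n=\gcd_{j<n}\den(a_n/a_j)$. In particular, $q_n\mid N_n$ if and only if there is no arrow $n\to j$ with $j<n$.
\end{lem}

\begin{proof}
Scale so that $a_1=1$. Then $v_\ell(B_n)=-\min_{k\le n}v_\ell(a_k)$ for $n\ge1$, and $T_1=1$. For $n\ge2$ put $s=\min_{j<n}v_\ell(a_j/a_n)$. Then $v_\ell(N_n)=\max(s,0)$ and $v_\ell(T_n)=\max(-s,0)$. All assertions follow.
\end{proof}

Let $\Lambda\subset\R$ be countable. A \emph{$k$-class} is a coset of $(q_ka_k)^{-1}\Z$ that meets $\Lambda$. It consists of $q_k$ cosets of $a_k^{-1}\Z$, called its \emph{parts}. Two points of $\Lambda$ differ by an element of $Z_k$ exactly when they lie in different parts of one $k$-class.

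A \emph{selection on $I$} chooses one part of every $k$-class, for every $k\in I$. A point of $\Lambda$ \emph{survives} if it lies in a chosen part for every $k\in I$. No two survivors differ by an element of $\bigcup_{k\in I}Z_k$.

For finite $F\subset\N$ put $q_F=\prod_{k\in F}q_k$. An orthogonal set for $\mu_F$ has at most $q_F$ points, since $\mu_F$ has at most $q_F$ atoms. We call it \emph{$F$-full} if it has exactly $q_F$ points.

\begin{lem}\label{select}
Let $\Lambda\ni0$ be a spectrum of $\mu$, and let $F\subset\N$ be finite.
\begin{enumerate}[\rm(i)]
\item The survivors of any selection on $F$ form a spectrum of $\mu_{F^c}$.
\item If $d\in\Lambda$ and $f_{F^c}(d)>0$, then there is an $F$-full set $L\subset\Lambda$ that contains $0$ and $d$ and on which $f_{F^c}>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By induction it suffices to treat $F=\{k\}$. For a part $A$, let $y_A=\sum_{\lambda\in\Lambda\cap A}f_{F^c}(\xi+\lambda)$, and let $c_A$ be the value of $f_k$ on $\xi+A$. The survivors of every selection are orthogonal for $\mu_{F^c}$. Summing over the $k$-classes $K$, we therefore get
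\[
\sum_K\max_{A\subset K}y_A\le1=Q_\Lambda(\xi)=\sum_K\sum_{A\subset K}c_Ay_A .
\]
By \eqref{qmf}, $\sum_{A\subset K}c_A=1$. For $\xi$ outside a countable set, all $c_A$ are positive. For such $\xi$, the number $y_A$ depends only on $K$, and these numbers sum to $1$ over $K$. Proposition \ref{JP} gives (i).

(ii) Under a uniformly random selection on $F$, each point survives with probability $1/q_F$. Applying (i) and Proposition \ref{JP} at $\xi=0$ and averaging, we obtain $\sum_{\lambda\in\Lambda}f_{F^c}(\lambda)=q_F$.

Now make a random selection on $F^c$. Independently for each $k\notin F$ and each $k$-class, choose a part with probability equal to the value of $f_k$ on it. Then $\lambda$ survives with probability $f_{F^c}(\lambda)$, so the expected number of survivors is $q_F$. The survivors are orthogonal for $\mu_F$, so there are never more than $q_F$ of them. Hence they almost surely form an $F$-full set. Almost surely this set contains $0$ and no zero of $f_{F^c}$, and with positive probability it contains $d$.
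\end{proof}

\begin{lem}\label{vanish}
Let $L$ be $F$-full, where $F\ne\emptyset$. If $g=\sum_{k\in F}h_ka_k$ with $h_k\in\Z\setminus q_k\Z$ for all $k\in F$, then $\sum_{\lambda\in L}e^{2\pi ig\lambda}=0$. In particular, $g\ne0$.
\end{lem}

\begin{proof}
Consider the selections on $F$ for the set $L$. Each has at most one survivor, and the average number of survivors is $\#L/q_F=1$. So each has exactly one.

Let $\psi_k(x)=q_k^{-1}+ze^{2\pi ih_ka_kx}$ with $z\in\mathbb C$. This function is constant on the parts of a $k$-class, and its values on those parts sum to $1$. Give each selection a weight equal to the product of these values over all chosen parts. The total weight is $1$, and the selections in which $\lambda$ survives have total weight $\prod_k\psi_k(\lambda)$. Thus $\sum_{\lambda\in L}\prod_{k\in F}\psi_k(\lambda)=1$ for all $z$. Now take the coefficient of $z^{\#F}$.
\end{proof}

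\section{\bf Proof of Theorem \ref{main}}

We begin with the necessary conditions. When the $B_k$ are defined, put $Y_k=(B_k/q_k)(\Z\setminus q_k\Z)$.

\begin{prop}\label{structure}
Suppose that $\mu$ is spectral.
\begin{enumerate}[\rm(i)]
\item All ratios $a_j/a_k$ are rational.
\item If $1\to2\to\cdots\to n$, then $q_k\mid N_k$ for $k\le n$, and the nonzero differences of any $\{1,\dots,n\}$-full set lie in $Y_1\cup\dots\cup Y_n$.
\item There is no directed cycle of arrows.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{select}(ii) with $d=0$, an $F$-full set exists for every finite $F$.

(i) Suppose that $a_j/a_k\notin\Q$, so that $Z_j\cap Z_k=\emptyset$. A $\{j,k\}$-full set has more than $\max(q_j,q_k)$ points, so it has differences both in $Z_j$ and in $Z_k$. It therefore has points $\lambda,\lambda',\lambda''$ with $\lambda'-\lambda\in Z_j$ and $\lambda''-\lambda\in Z_k$. Since $\lambda'-\lambda''\in Z_j\cup Z_k$, the ratio $a_j/a_k$ is rational, a contradiction.

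(ii) We use induction on $n$. For $n=1$ we have $N_1=q_1$ and $Y_1=Z_1$. Let $n\ge2$ and let $L$ be $\{1,\dots,n\}$-full. For $k<n$ write $a_k/a_{k+1}=u_k/u_k'$ in lowest terms, so that
\[
u_k'a_k-u_ka_{k+1}=0,\qquad q_k\nmid u_k' .
\]
Lemma \ref{vanish} for $F=\{n-1,n\}$ shows that $q_n\mid u_{n-1}$.

Let $g=\sum_{k\le n}h_ka_k$ with integers $h_k$ and $q_n\nmid h_n$. For $k=1,\dots,n-1$ in turn, replace $(h_k,h_{k+1})$ by $(h_k+u_k',h_{k+1}-u_k)$ if $q_k\mid h_k$. This changes neither $g$ nor $h_n$ modulo $q_n$, and afterwards $q_k\nmid h_k$ for all $k$. Hence
\begin{equation}\label{coef}
\sum_{\lambda\in L}e^{2\pi ig\lambda}=0\qquad\text{whenever }g=\sum_{k\le n}h_ka_k\text{ and }q_n\nmid h_n .
\end{equation}
Since $N_na_n\in B_{n-1}^{-1}\Z$, the number $g=0$ has a representation with $h_n=N_n$. So $q_n\mid N_n$.

If $h\in\Z$ and $h/B_n=\sum_{k\le n}h_ka_k$, then $h\equiv h_nT_n\pmod{N_n}$. Thus \eqref{coef} applies to $g=h/B_n$ whenever $q_n\nmid h$. The points of $L$ are distinct modulo $B_n$, because $f_{\le n}=1$ on $B_n\Z$. By uniqueness of Fourier coefficients, the image of $L$ in $\R/B_n\Z$ is invariant under translation by $B_n/q_n$.

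Let $L'\subset L$ be a set of representatives modulo $B_n/q_n$. It has $q_1\cdots q_{n-1}$ points. If $d$ is a nonzero difference of $L'$, then $f_{\le n}(d+jB_n/q_n)=0$ for all $j$. Since $\gcd(T_n,q_n)=1$, the identity \eqref{qmf} gives
\begin{equation}\label{qmf2}
\sum_{j=0}^{q_n-1}f_n(x+jB_n/q_n)=1 .
\end{equation}
Also $B_n/q_n\in B_{n-1}\Z$ is a period of $f_{\le n-1}$. Summing over $j$ yields $f_{\le n-1}(d)=0$. So $L'$ is $\{1,\dots,n-1\}$-full, and by induction $d\in Y_1\cup\dots\cup Y_{n-1}$. This union has period $B_n/q_n$, and distinct points of $L$ that are congruent modulo $B_n/q_n$ differ by an element of $Y_n$. This proves (ii).

(iii) After permuting the factors, a cycle would read $1\to\cdots\to n\to1$. Then $q_n\mid N_n$ by (ii), which contradicts Lemma \ref{arith}.
\end{proof}

In the next two propositions we assume (A), but not (H). Then \eqref{qmf2} holds for every $n$, and $Y_k\subset Z_k\cap B_{k-1}\Z$.

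Call $X\subset\R$ an \emph{$n$-tree} if its nonzero differences lie in $\bigcup_{k>n}Y_k$. Such a set lies in one coset of $B_n\Z$ and is orthogonal for $\mu_{>n}$. The $(n-1)$-trees in $x+B_{n-1}\Z$ are exactly the unions
\begin{equation}\label{split}
X_0\cup\dots\cup X_{q_n-1},\qquad X_j\subset x+c+jB_n/q_n+B_n\Z,
\end{equation}
where $c\in B_{n-1}\Z$ and each $X_j$ is an $n$-tree, possibly empty.

An $n$-tree is \emph{$l$-complete} if it has $q_{n+1}\cdots q_l$ points and they are distinct modulo $B_l$. Induction on $l-n$, using \eqref{split} and \eqref{qmf2}, gives the following facts.
\begin{enumerate}[(T1)]
\item Every $n$-tree whose points are distinct modulo $B_l$ lies in an $l$-complete one.
\item If $X$ is an $l$-complete $n$-tree, then $\sum_{z\in X}f_{(n,l]}(z+y)=1$ for all $y$. Replacing each $z\in X$ by an $l$-tree in $z+B_l\Z$ gives an $n$-tree.
\item For $B_l$-periodic $g$, the number $\cR_{n+1}\cdots\cR_lg(x)$ is the maximum of $\sum_{z\in X}f_{(n,l]}(z)g(z)$ over the $l$-complete $n$-trees $X\subset x+B_n\Z$.
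\end{enumerate}

\begin{prop}\label{value}
Under {\rm(A)}, the limit \eqref{V} exists and
\begin{equation}\label{sup}
V_n(x)=\sup\Big\{\sum_{z\in X}f_{>n}(z):\ X\subset x+B_n\Z\text{ is a finite $n$-tree}\Big\}\le1 .
\end{equation}
Moreover, $V_{n-1}=\cR_nV_n$ and
\begin{equation}\label{lip}
V_n(x+y)^{1/2}\ge V_n(x)^{1/2}-2\pi r_n|y| .
\end{equation}
\end{prop}

\begin{proof}
Let $U_n(x)$ be the supremum in \eqref{sup}. Proposition \ref{JP} gives $U_n\le1$, and \eqref{split} gives $U_{n-1}=\cR_nU_n$. One-point trees and \eqref{tail} give $\phi_l\le U_l$. Hence
\begin{equation}\label{below}
\cR_{n+1}\cdots\cR_l\phi_l\le U_n .
\end{equation}
Conversely, let $X\subset x+B_n\Z$ be a finite $n$-tree. For large $l$ its points are distinct modulo $B_l$. By (T1) and (T3),
\[
\cR_{n+1}\cdots\cR_l\phi_l(x)\ge\sum_{z\in X}f_{(n,l]}(z)\phi_l(z)\longrightarrow\sum_{z\in X}f_{>n}(z).
\]
So the limit exists and equals $U_n(x)$. Finally, Bessel's inequality gives
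\[
\sum_{z\in X}|\widehat\mu_{>n}(z+y)-\widehat\mu_{>n}(z)|^2\le\int|e^{2\pi iyt}-1|^2\,d\mu_{>n}(t)\le(2\pi r_ny)^2 .
\]
Since $X+y$ is also an $n$-tree, \eqref{lip} follows from the triangle inequality.
\end{proof}

\begin{prop}\label{equiv}
Under {\rm(A)}, each of {\rm(a), (b), (c)} is equivalent to the existence of a spectrum of $\mu$ that is a $0$-tree.
\end{prop}

\begin{proof}
If a $0$-tree is a spectrum, translate it so that it contains $0$. Then \eqref{sup} gives $V_0\equiv1$, and (a) holds.

Assume (a). No $f_k$ vanishes anywhere on $\xi+B_0\Z$. Suppose that $V_n(x)=1$ for some $x\in\xi+B_0\Z$, and let $l>n$. By (T3) there is an $l$-complete $n$-tree $X\subset x+B_n\Z$ with $\sum_{z\in X}f_{(n,l]}(z)V_l(z)=1$. The weights $f_{(n,l]}(z)$ are positive and sum to $1$, so $V_l=1$ on $X$. Starting from $n=0$, this shows that such a point $x$ exists for every $n$. By (T2), (T3) and \eqref{lip}, it also shows that
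\[
V_n(x+y)\ge\sum_{z\in X}f_{(n,l]}(z+y)V_l(z+y)\ge1-4\pi r_l|y| .
\]
Letting $l\to\infty$ gives (b). Clearly (b) implies (c).

Assume (c), say $\inf V_n>\varepsilon>0$ for infinitely many $n$. We claim that for every finite $0$-tree $L$ and every $\xi\in\R$ there is a finite $0$-tree $L'\supset L$ with
\begin{equation}\label{gain}
1-Q_{L'}(\xi)\le(1-\varepsilon/2)\big(1-Q_L(\xi)\big).
\end{equation}
We may suppose that $\eta=1-Q_L(\xi)>0$. Choose $n$ with $\inf V_n>\varepsilon$, so large that the points of $L$ are distinct modulo $B_n$ and $\sum_{\lambda\in L}f_{\le n}(\xi+\lambda)\le1-\eta/2$. Extend $L$ to an $n$-complete $0$-tree $L^*$. By (T2),
\[
\sum_{\lambda\in L^*\setminus L}f_{\le n}(\xi+\lambda)\ge\eta/2 .
\]
By \eqref{sup}, we can replace each $\lambda\in L^*\setminus L$ by a finite $n$-tree $X_\lambda\subset\lambda+B_n\Z$ with $\sum_{z\in X_\lambda}f_{>n}(\xi+z)>\varepsilon$. The result is a $0$-tree $L'\supset L$. Since $f_{\le n}$ has period $B_n$, we get $Q_{L'}(\xi)\ge Q_L(\xi)+\varepsilon\eta/2$, which is \eqref{gain}.

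Start from $\{0\}$ and apply the claim along a sequence of points $\xi$ in which every rational number occurs infinitely often. The union $\Lambda$ of the resulting sets is a $0$-tree with $Q_\Lambda=1$ on $\Q$. By Proposition \ref{JP}, it is a spectrum.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Sufficiency and the equivalence of (a)--(c) are contained in Proposition \ref{equiv}. Conversely, assume (H) and let $\Lambda$ be a spectrum. Proposition \ref{structure} gives (A). Take two distinct points of $\Lambda$ and translate so that they are $0$ and $d$. For large $n$ we have $f_{>n}(d)>0$, so both lie in a $\{1,\dots,n\}$-full set by Lemma \ref{select}. Hence $d\in\bigcup_kY_k$. Thus $\Lambda$ is a $0$-tree, and Proposition \ref{equiv} applies.

For the last assertion, let $\Lambda\ni0$ be a spectrum and suppose that $\gcd(q_j,q_k)>1$ for all $j,k$. The integers $\den(a_j/a_k)$ and $\den(a_k/a_j)$ are coprime, so any two indices are joined by an arrow. As there are no cycles, the arrows form a strict total order.

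Fix $k$. Lemma \ref{select}(ii) with $F=\{k\}$ provides $d\in\Lambda$ that lies in $Z_k$ and in no other $Z_j$. If $j\to k$, then $0$ and $d$ lie in a $\{j,k\}$-full set. Apply Proposition \ref{structure}(ii) with $j,k$ as the first two indices. Since $d\notin Z_j=Y_1$, we get $d\in Y_2\subset a_j^{-1}\Z$. Hence $a_j\ge1/|d|$, which holds for only finitely many $j$. So every index has finitely many predecessors, and the indices can be listed in increasing order. This is the only arrangement satisfying (H).
\end{proof}

\section{\bf Proofs of Theorems \ref{words}, \ref{det} and \ref{random}}

We first record a consequence of Proposition \ref{equiv}. It is also a case of a theorem of Li, Miao and Wang \cite{LMW}.

\begin{lem}\label{limit}
Assume {\rm(A)}. Suppose that $n_i\to\infty$ and $f_{>n_i}(B_{n_i}x)\to W(x)$ locally uniformly, where $W$ vanishes identically on no coset of $\Z$. Then $\mu$ is spectral.
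\end{lem}

\begin{proof}
By compactness, there are $K$ and $\varepsilon>0$ such that $\max_{c\in\Z,|c|\le K}W(x+c)>\varepsilon$ on $[0,1]$. One-point trees in \eqref{sup} give $\inf V_{n_i}\ge\varepsilon/2$ for large $i$. So (c) holds.
\end{proof}

The next lemma concerns the periodic zero sets
\[
E_n=\{x\in\R/B_n\Z:\ f_{>n}=0\text{ on }x+B_n\Z\},
\]
and the counting in (iii) follows \cite{LMW}. It applies to any sequence $a_k=T_k/B_k$ with $B_k=B_0N_1\cdots N_k$, $q_k\mid N_k$, $\gcd(N_k,T_k)=1$ and $\sum q_ka_k<\infty$. Call such a sequence \emph{exceptional after $n$} if there is a prime $\ell$ such that $N_k=q_k$ and $\ell\mid T_k$ for all $k>n$.

\begin{lem}\label{zeros}
\begin{enumerate}[\rm(i)]
\item If the sequence is exceptional after $n$, then $E_n\ne\emptyset$.
\item If $E_n\ne\emptyset$ and $\gcd(q_j,T_k)=1$ for all $j,k$, then it is exceptional after $n$.
\item If $E_n\neq\emptyset$ and $\liminf_kB_kr_k<\infty$, then it is exceptional after some index.
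\end{enumerate}
\end{lem}

\begin{proof}
(i) A point of $B_n/\ell+B_n\Z$ has the form $x=B_ny/\ell$ with $y\in\Z\setminus\{0\}$. Let $k>n$ be least with $q_{n+1}\cdots q_k\nmid y$. Then
\[
a_kx=\frac{T_k}{\ell}\cdot\frac{y}{q_{n+1}\cdots q_k}\in q_k^{-1}\Z\setminus\Z ,
\]
so $x\in Z_k$. Hence $B_n/\ell\in E_n$.

For (ii) and (iii), let $x\in E_{k-1}$. Each of its $N_k$ lifts to $\R/B_k\Z$ lies in $Z_k$ or in $E_k$. After multiplication by $a_k$, the lifts form a coset of $N_k^{-1}\Z/\Z$. So at most $q_k-1$ of them lie in $Z_k$. Call $x$ \emph{tight} if $N_k=q_k$ and exactly $q_k-1$ lifts lie in $Z_k$. In that case the remaining lift $x'$ lies in $E_k$ and satisfies $a_kx'\in\Z$.

Suppose that $E_s\ne\emptyset$ and that all points of $E_{k-1}$ are tight for all $k>s$. Starting from $x_s\in E_s$, we obtain successive lifts $x_k\in E_k$ with $T_kx_k\in B_k\Z$. Then $T_kx_s\in B_s\Z$ for all $k>s$. Also $x_s\notin B_s\Z$, because $f_{>s}(0)=1$. So the order of $x_s$ exceeds $1$ and divides every $T_k$, $k>s$. The sequence is therefore exceptional after $s$. It remains to prove tightness.

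(ii) A point of $E_k$ lies in some $Z_l\subset T_l^{-1}B_k\Z$ with $l>k$. Its order in $\R/B_k\Z$ is thus prime to $q_k$. Hence each coset of $(B_k/q_k)\Z$ contains at most one point of $E_k$. Counting the lifts of $x\in E_{k-1}$ gives $N_k\le q_k-1+N_k/q_k$. This forces $N_k=q_k$ and equality, so $x$ is tight.

(iii) The set $Z_l$ has at most $q_la_lB_k$ points in $(0,B_k]$, so $\#E_k\le B_kr_k$. Every point of $E_{k-1}$ has a lift in $E_k$, and it has at least two unless it is tight. Thus $\#E_k$ is nondecreasing and bounded along a subsequence. It is eventually constant, and from then on all points are tight.
\end{proof}

For words over a fixed alphabet there are constants $C_0$ and $b>1$ such that
\begin{equation}\label{geom}
a_{n+k}/a_n\le C_0b^{-k}\qquad(n\ge1,\ k\ge0).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{words}]
The denominator of $a_k/a_{k+1}$ divides $t_{\sigma_{k+1}}\den b_{\sigma_{k+1}}$, so (H) holds. For a prime $\ell\mid p_1\cdots p_m$, the sequence $v_\ell(a_n)=-v_\ell(\beta_n)$ is nonincreasing. Hence $v_\ell(T_n)=0$, and $v_\ell(N_n)=v_\ell(b_{\sigma_n})$ for $n\ge2$. This identifies (A) and shows that $\gcd(q_j,T_k)=1$ for all $j,k$.

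(i) Let $n_i$ run through the given indices. The $N_n$ are bounded by Lemma \ref{arith}, and so are the ratios $T_{n+1}/T_n=N_{n+1}a_{n+1}/a_n$. After passing to a subsequence, for each $k\ge1$ the triple $(q,N,T)$ at the index $n_i-1+k$ is eventually a constant $(q_k',N_k',T_k')$.

Put $B_0'=1$ and $a'_k=T_k'/(N_1'\cdots N_k')$. By \eqref{geom} and \eqref{tail}, we have $\sum q_k'a_k'<\infty$, and $f_{>n_i-1}(B_{n_i-1}x)$ converges locally uniformly to the function $f'_{>0}$ of the limit sequence. That sequence is not exceptional after $0$, since $N_1'>q_1'$ or $\gcd(T_1',T_2')=1$. Lemmas \ref{zeros}(ii) and \ref{limit} show that $\mu_\sigma$ is spectral.

(ii) By Lemma \ref{zeros}(i) and \eqref{sup}, some $V_n$ has a zero. Theorem \ref{main} shows that $\mu_\sigma$ is not spectral.
\end{proof}

\begin{rem}
To recover Theorem \ref{WX}, assume its hypotheses and (A). Then $\beta_n/B_n$ is an integer and $t_{\sigma_n}=T_n\beta_n/B_n$. So the $T_n$ are bounded, and $\gcd(T_n,T_{n+1})=1$ at each change of letter. Thus (i) applies unless $\sigma$ is eventually constant.

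Let $\sigma=i_1\cdots i_lj^\infty$ with $l\ge0$ minimal. For $n>l$ we have $T_{n+1}\mid T_n$, so eventually $T_n$ is constant and $N_n=b_j$. Hence (i) applies if $b_j>p_j$. It also applies if $t_j=1$ or $l=0$, since then $T_n=1$ for $n>l$. In the remaining case $\beta_n/B_n$ divides $\gcd(t_j,t_{i_l}p_j^{n-l})=1$. So $T_n=t_j>1$ for $n>l$, and (ii) applies.
\end{rem}

From now on, the $t_j$ of a rational alphabet are scaled to be integers. With $\theta$ denoting the shift on $\Sigma$, the definition of $d_n$ gives
\begin{equation}\label{shift}
d_n(\theta^l\sigma)\ \big|\ d_{n+l}(\sigma)\ \big|\ d_l(\sigma)\,d_n(\theta^l\sigma).
\end{equation}
In particular, a rich word stays rich when a prefix is added.

\begin{proof}[\bf Proof of Theorem \ref{det}(i)]
The arrows within a block of consecutive positions depend only on the letters of that block. A rich word contains every finite word, so necessity follows from Proposition \ref{structure}(iii).

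Now let the alphabet be acyclic, and let $\sigma$ be rich with constant $C$. For every prime $\ell$,
\begin{equation}\label{sign}
\text{either $v_\ell(b_j)>0$ for some $j$, or $v_\ell(b_j)=0$ for all $j$.}
\end{equation}
Indeed, otherwise $v_\ell(\beta_n)\to-\infty$ and $d_n\to\infty$.

\textbf{Step 1.} \emph{If $\ell\mid p_j$, then $v_\ell(b_j)>0$ and $v_\ell(b_i)\ge0$ for all $i$.}

Suppose that $v_\ell(b_i^yb_j^x)=0$ for some integers $x\ge1$, $y\ge0$. Then the first and last positions of the word $j\,i^yj^x$ are joined by arrows in both directions, which is impossible. So $v_\ell(b_j)\ne0$, and no $v_\ell(b_i)$ has the opposite sign. Now use \eqref{sign}.

\textbf{Step 2.} \emph{The factors can be rearranged so that {\rm(A)} holds.}

Let $t=\max_jt_j$ and $\omega=(12\cdots m)^t$. Call $n\ge1$ \emph{marked} if $\theta^n\sigma$ begins with $\omega$. Let $n$ be marked, $j\le n$ and $k>n+mt$. For a prime $\ell\mid q_j$, Step 1 gives $v_\ell(a_j/a_k)\ge t-v_\ell(t_{\sigma_k})\ge0$. Hence $j\to k$.

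Let $F(n)$ consist of $1,\dots,n$ and all indices from which a directed path leads to one of these. Since there are no cycles,
\[
\{1,\dots,n\}\subset F(n)\subset\{1,\dots,n+mt\}.
\]
Thus $F(n)$ depends only on the first $n+mt$ letters. The sets $F(n)$, for marked $n$, increase to $\N$, and no arrow enters one of them from outside. So we can list $\N$ in such a way that every such $F(n)$ is an initial segment and all arrows point forward. By Lemma \ref{arith}, the rearranged sequence satisfies (A).

Below, $B_k,N_k,T_k,r_k,E_k$ refer to the rearranged sequence, while $a_k$ and $f_k$ keep their original indices. Put $B(n)=B_{\#F(n)}$.

\textbf{Step 3.} \emph{All the sets $E_k$ are empty.}

Let $n$ be marked with $d_n\le C$. The number $\beta_n/B(n)$ generates the same additive group as the numbers $\beta_na_k$, $k\in F(n)$. These have a common denominator independent of $n$, and one of them is $t_{\sigma_n}$. Hence $B(n)/\beta_n$ takes only finitely many values. Together with \eqref{geom}, this gives $\liminf_kB_kr_k<\infty$.

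If some $E_k$ were nonempty, the sequence would be exceptional by Lemma \ref{zeros}(iii), say for the prime $\ell$. Then $\ell\mid T_k$ and $\ell\nmid N_k$ for large $k$. So $v_\ell(a_k)$ would have a minimum, attained only finitely often. We rule this out using \eqref{sign}. If all $v_\ell(b_j)$ vanish, then $v_\ell(a_k)=v_\ell(t_{\sigma_k})$ attains its minimum infinitely often. If $v_\ell(b_j)>0$, then for every $x$ the word $j^x$ follows some position $n$ with $d_n\le C$. This gives $v_\ell(a_{n+x})\le v_\ell(t_j)+\log_\ell C-x$, so there is no minimum.

\textbf{Step 4.} \emph{The measure $\mu_\sigma$ is spectral.}

By richness, there are marked $n_1<n_2<\cdots$ with $d_{n_i}\le C$ such that $\theta^{n_i}\sigma$ converges to the concatenation $\omega\sigma$. After passing to a subsequence, both $B(n_i)/\beta_{n_i}$ and $\{k\ge1:n_i+k\in F(n_i)\}$ are independent of $i$. By \eqref{geom} and \eqref{tail}, the functions $f_{F(n_i)^c}(B(n_i)x)$ converge locally uniformly. Their limit $W$ is the function $f_{F(n_1)^c}(B(n_1)x)$ computed for the word
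\[
\sigma'=\sigma_1\cdots\sigma_{n_1}\,\omega\,\sigma ,
\]
because $\sigma$ and $\sigma'$ share their first $n_1+mt$ letters. The word $\sigma'$ is rich. Step 3, applied to $\sigma'$, shows that $W$ vanishes identically on no coset of $\Z$. Lemma \ref{limit} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{det}(ii)]
Put $\chi=\sum_j\rho_j\log b_j>0$ and $\delta=-\chi_\ell(\rho)\log\ell>0$. Then
\begin{equation}\label{drift}
\log a_k=-\chi k+O(k^\gamma),\qquad v_\ell(a_k)\log\ell=\delta k+O(k^\gamma).
\end{equation}
Let $H_k=e^{(\chi+\delta/2)k}$, and suppose that $\Lambda\ni0$ is a spectrum.

\textbf{Step 1.} \emph{For large $k$, every $d\in(\Lambda-\Lambda)\cap Z_k$ satisfies $|d|\ge H_k$.}

Since $\chi=\sum_{\ell'}\chi_{\ell'}(\rho)\log\ell'$, some prime $\ell'$ has $\chi_{\ell'}(\rho)>0$. On $Z_k$ we have $v_{\ell'}\ge-v_{\ell'}(q_ka_k)$, and this bound tends to infinity. Fix $\lambda_0\in\Lambda\setminus\{0\}$, and choose $K$ such that $v_{\ell'}>v_{\ell'}(\lambda_0)$ on $Z_k$ for all $k>K$. For $\lambda\in\Lambda\setminus\{0,\lambda_0\}$, one of $\lambda$ and $\lambda-\lambda_0$ has valuation at most $v_{\ell'}(\lambda_0)$, and so lies in $Z_1\cup\dots\cup Z_K$. Hence $\Lambda\subset M^{-1}\Z$ for some $M\in\N$.

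Now $q_ka_kd$ is a nonzero integer whose $\ell$-adic valuation is at least $v_\ell(a_k)-v_\ell(M)$. Thus $|d|\ge\ell^{v_\ell(a_k)}/(Mq_ka_k)$, and \eqref{drift} gives the claim.

\textbf{Step 2.} \emph{There is $\alpha>0$ such that, for large $n$,}
\begin{equation}\label{decay}
f_{>n}(x)\le n^{-\alpha}\qquad\text{whenever }e^{(\chi+\delta/4)n}\le|x|\le H_n .
\end{equation}

Let $J_k$ be an integer nearest to $a_kx$. The ratios $a_k/a_{k+1}=u/u'$ take finitely many values. Choose $\varepsilon>0$ with $(u+u')\varepsilon\le1$ for all of them, and call $k$ \emph{close} if $|a_kx-J_k|<\varepsilon$. If $k$ and $k+1$ are close, then $|u'J_k-uJ_{k+1}|<1$, so $J_k/a_k=J_{k+1}/a_{k+1}$. If $k$ is not close, then $f_k(x)\le c$ for a constant $c<1$.

Let $s=\lfloor\chi^{-1}\log|x|\rfloor$, so that $s-n$ lies between two positive multiples of $n$. Fix $\gamma'\in(\gamma,1)$ and an integer $A$ with $\delta(A-1)>\chi$. Let $h$ be an integer with $n^{\gamma'}\le h<(s-n)/A$. By \eqref{drift}, $J_{s-h}\ne0$ and
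\[
\log|J_{s-h}|=\chi h+O(n^\gamma).
\]
If all indices in $[s-Ah,s-h]$ were close, then $J_{s-h}=J_{s-Ah}\,a_{s-h}/a_{s-Ah}$, and hence
\[
\log|J_{s-h}|\ge v_\ell(J_{s-h})\log\ell\ge\delta(A-1)h-O(n^\gamma).
\]
For large $n$ these estimates are incompatible. Taking $h=\lceil n^{\gamma'}\rceil(A+1)^i$, $i=0,1,\dots$, gives at least a constant multiple of $\log n$ disjoint intervals in $(n,s]$. Each contains an index that is not close. This proves \eqref{decay}.

\textbf{Step 3.} Fix $\kappa$ with $1<\kappa<(\chi+\delta/2)/(\chi+\delta/4)$. Take $n_0$ large and put $n_i=\lfloor\kappa n_{i-1}\rfloor$. By Lemma \ref{select}(i), $\mu_{>n_0}$ has a spectrum $\Gamma\subset\Lambda$. By Step 1, its points are more than $H_{n_0}$ apart. Translate $\Gamma$ so that it contains $H_{n_0}/2$. It is then the union of the sets
\[
\Gamma_i=\{x\in\Gamma:\ H_{n_{i-1}}\le2|x|<H_{n_i}\},\qquad i\ge1 .
\]
By Step 1, no difference of $\Gamma_i$ lies in $Z_k$ with $k>n_i$. So $\Gamma_i$ is orthogonal for $\mu_{(n_0,n_i]}$. By the choice of $\kappa$, the bound \eqref{decay} holds on $\Gamma_i$ with $n=n_i$. Proposition \ref{JP} now gives
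\[
1=\sum_{x\in\Gamma}f_{>n_0}(x)\le\sum_{i\ge1}n_i^{-\alpha}\sum_{x\in\Gamma_i}f_{(n_0,n_i]}(x)\le\sum_{i\ge1}n_i^{-\alpha}=O(n_0^{-\alpha}).
\]
This is false for large $n_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{random}]
Almost every $\sigma$ contains every finite word. If $\mu_\sigma$ is spectral for one such $\sigma$, then all the numbers $b_jt_i/t_j$ are rational by Proposition \ref{structure}(i). Taking $i=j$ first, we see that the alphabet is rational. It is acyclic by Proposition \ref{structure}(iii). The frequency hypothesis of Theorem \ref{det}(ii) holds almost surely with $\gamma=2/3$. This proves the first assertion.

Next let the alphabet be acyclic and $\EE\tau_M=\infty$. The number $d_{n+1}$ is the least positive integer $d$ with $db_{\sigma_{n+1}}\in d_n\Z$. So $(d_n)$ is a Markov chain, a multiplicative form of the Lindley recursion. Reversing the first $n$ letters gives
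\[
\PP(d_n\text{ divides }M)=\PP(\tau_M>n).
\]
The sum over $n$ diverges. Hence some divisor of $M$ is a recurrent state that is reached with positive probability. The event $\{\liminf d_n<\infty\}$ therefore has positive probability. By \eqref{shift} it is shift invariant, so it has probability $1$.

For each $C\in\N$ and each finite word, the strong Markov property shows that, almost surely on the event that $d_n\le C$ infinitely often, the word follows infinitely many such positions. So almost every $\sigma$ is rich, and Theorem \ref{det}(i) gives the second assertion.

For the last assertion let $M=\prod_{\ell\in S}\ell^h$ with $h\in\N$. Let $G_k$ be the event that $v_\ell(\beta_k)<-h$ for some $\ell\in S$ with $\chi_\ell(\rho)>0$. Hoeffding's inequality gives $\PP(G_k)=O(e^{-c(k+h)})$ with $c>0$. Hence $\sum_kk\,\PP(G_k)\to0$ as $h\to\infty$. If $\chi_\ell(\rho)>0$ for all $\ell\in S$, then $\PP(\tau_M=\infty)>0$ for large $h$, and we are done.

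Otherwise let $\ell_0$ be the prime in $S$ with $\chi_{\ell_0}(\rho)=0$, and let $\zeta$ be the first $k$ with $v_{\ell_0}(\beta_k)<0$. By Wald's identity $\EE\zeta=\infty$, so $e_n=\EE\min(\zeta,n)\ge1$ tends to infinity. Put $D=\max_j|v_{\ell_0}(b_j)|$. Given the first $k$ letters, we have $v_{\ell_0}(\beta_k)\le Dk$. So $\zeta-k$ is at most a sum of $Dk+1$ independent copies of $\zeta$. Therefore
\[
\EE\big[\min(\zeta,n)\mathbf 1_{G_k}\big]\le\big(k+(Dk+1)e_n\big)\PP(G_k)\le(D+2)\,e_n\,k\,\PP(G_k).
\]
Outside $\bigcup_kG_k$ we have $\tau_M\ge\zeta$. For a fixed large $h$, it follows that $\EE\tau_M\ge e_n/2$ for all $n$. Hence $\EE\tau_M=\infty$.
\end{proof}

We end with three examples. Note that an alphabet as in Theorem \ref{words} with $p_j\mid\num b_j$ for all $j$ is acyclic, since all arrows point forward by Lemma \ref{arith}.

\begin{exam}
Let $p_1=p_2=2$ and $t_1=t_2=1$. For $(b_1,b_2)=(8/3,6)$ we have $S=\{3\}$ and $\chi_3=1-2\rho_1$. So $\mu_\sigma$ is almost surely spectral if $\rho_1\le1/2$, and almost surely not spectral if $\rho_1>1/2$.

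For $(b_1,b_2)=(18/5,50/3)$ we have $S=\{3,5\}$, $\chi_3=3\rho_1-1$ and $\chi_5=2-3\rho_1$. The spectral range is $1/3\le\rho_1\le2/3$. In both examples the integers $T_n$ are almost surely unbounded.
\end{exam}

\begin{exam}
Let $d\ge2$ be an integer prime to all $p_j$. Let $t_j=1$ and $b_j=p_jd^{\,e_j}>1$, where the integers $e_j$ may be negative. Put $s_n=e_{\sigma_1}+\dots+e_{\sigma_n}$ and $s_n^*=\max_{1\le k\le n}s_k$. Then, for \emph{every} word $\sigma$,
\[
\mu_\sigma\text{ is spectral}\iff s_n=s_n^*\text{ for infinitely many }n .
\]
Indeed, $T_n=d^{\,s_n^*-s_n}$, and $N_n=q_nd^{\,s_n^*-s_{n-1}^*}$ for $n\ge2$. If $T_n=1$ infinitely often, Theorem \ref{words}(i) applies. Otherwise $d\mid T_n$ and $N_n=q_n$ for all large $n$, and Theorem \ref{words}(ii) applies.
\end{exam}

\begin{exam}
Let $p_1=p_2=2$, $t_1=t_2=1$ and $(b_1,b_2)=(4,8/3)$. Every word satisfies (H) and (A). For every positive $\rho$, the measure $\mu_\sigma$ is almost surely not spectral. Nevertheless, the spectral words form a dense $G_\delta$ subset of $\Sigma$.

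They are dense because Theorem \ref{words}(i) applies to every word ending in $1^\infty$. They form a $G_\delta$ set because, by Theorem \ref{main} and \eqref{below}, they are defined by $\sup_l\cR_1\cdots\cR_l\phi_l(\sqrt2)=1$, and each term is continuous in $\sigma$ and at most $1$. In particular, there are both spectral and non-spectral words with $T_n\to\infty$.
\end{exam}

\end{document}
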